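\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[breaklinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sumpp}{\sideset{}{''}\sum}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A classification of the functional equations]{Extended higher Herglotz functions.\\ A classification of the functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Herglotz function, which enters Zagier's Kronecker limit formula for real quadratic fields, satisfies a two-term and a three-term functional equation. Dixit, Gupta and Kumar extended it to a function $\F_{k,N}(x)$ with two real parameters. They generalized the two-term equation for integers $1\le k\le N$ and asked for a generalization of the three-term equation. We determine all linear functional equations among the functions $\F_{k,N}$, apart from those among the classical functions with $N=1$ and $k\in\N$, which we show split off. Algebraic and many transcendental arguments and coefficients are allowed. The equations are generated by an inversion formula, which exists exactly when $N=p/q$ in lowest terms and $qk\in\Z$, and by periodicity and Hecke relations for $\F_{k,N}(x)-\F_{k,N}(-x)$ when $N\in\N$. In particular, $\F_{k,N}$ satisfies a three-term functional equation only in the classical case.
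\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kronecker limit formula evaluates the constant term at $s=1$ of the zeta function of an ideal class. For a real quadratic field, Zagier \cite{zagier} expressed this constant through the function
\[
F(x):=\sum_{n=1}^\infty\frac{\psi(nx)-\log(nx)}{n}\qquad(x\in\CC\setminus(-\infty,0]),
\]
where $\psi=\Gamma'/\Gamma$. It is named after Herglotz \cite{herglotz}, who had studied a closely related function. Zagier proved that
\begin{align}
F(x)+F\left(\frac1x\right)&=2F(1)+\frac12\log^2x-\frac{\pi^2(x-1)^2}{6x},\label{two}\\
F(x)-F(x+1)-F\left(\frac{x}{x+1}\right)&=-F(1)+\mathrm{Li}_2\left(\frac1{1+x}\right).\label{three}
\end{align}
Radchenko and Zagier \cite{rz} found a further equation for each Hecke operator. Vlasenko and Zagier \cite{vz} gave analogues of \eqref{two} and \eqref{three} for $\sum_n\psi(nx)n^{-k}$ with an integer $k>1$. As noted in \cite{dss}, the first of these analogues goes back to Maier.

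Dixit, Gupta and Kumar \cite{dgk} placed these functions in one family, the \emph{extended higher Herglotz functions}
\begin{equation}\label{def}
\F_{k,N}(x):=\sum_{n=1}^\infty\frac{\psi(n^Nx)-\log(n^Nx)}{n^k}\qquad(k>0,\ N>0,\ k+N>1).
\end{equation}
Their main theorem \cite[Theorem 2.1]{dgk} generalizes \eqref{two}. For integers $1\le k\le N$, it evaluates
\begin{equation}\label{old}
\F_{k,N}(x)-\frac{(-1)^k}{N}x^{\frac{k-1}N}\sumpp_{j=-(N-1)}^{N-1}e^{\frac{i\pi j(k-1)}N}\F_{\frac{N+k-1}N,\frac1N}\left(e^{-\frac{i\pi j}N}x^{-\frac1N}\right)
\end{equation}
in terms of powers of $x$ and $\log x$. Here and below, the double prime means that $j$ increases in steps of $2$. Gupta and Kumar \cite{gk} extended this to all $k,N\in\N$, and to $k=0$ for a modified series.

These results leave two questions. The first is for which real $k$ and $N$ such a formula exists. The second, raised in \cite[Section 5]{dgk}, is whether \eqref{three} generalizes as well. The form suggested there involves
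\begin{equation}\label{guess}
\F_{k,N}(x^N),\qquad \F_{k,N}((1+x)^N),\qquad \F_{k,N}\left(\frac{x^N}{(1+x)^N}\right).
\end{equation}

We answer both by finding all the functional equations. Call $\F_{k,N}$ \emph{classical} if $N=1$ and $k\in\N$. Theorem \ref{inv} extends the evaluation of \eqref{old} to $N=p/q$ and $qk\in\Z$, and Theorem \ref{hecke} records two elementary families of equations for $N\in\N$. Our main result, Theorem \ref{main}, says that the non-classical functions satisfy nothing else. The number of terms is unrestricted, and the parameters may vary from term to term. It follows that the range of Theorem \ref{inv} is best possible and that the second question has a negative answer.

The proof rests on the singularities of $\F_{k,N}(x)$ at the points $-m/n^N$, which must cancel in any functional equation. Its main step, Proposition \ref{rigid}, identifies the analytic maps that can match a positive proportion of these points. For $N=1$ they are M\"obius maps, but for $N>1$ they are affine. This is why \eqref{three} has no analogue.

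We use several ideas from earlier work. The proof of Theorem \ref{inv} adapts the Mellin transform argument of \cite{dgk,gk}. Radchenko and Zagier \cite[Propositions 1 and 2]{rz} obtained the natural boundary of $F$ from the reflection formula for $\psi$, and characterized relations among cotangent products by the cancellation of poles. Lemma \ref{cross} is modelled on the analytic continuation of period functions in \cite{lz,bc}. The first step of Proposition \ref{rigid} is the determinant method of Bombieri and Pila \cite{bp,pila}.

\section{Main results}

Throughout, $(k,N)$ lies in the range given in \eqref{def}, and we put
\[
\kappa:=\frac{k-1}N,\qquad \G_{k,N}(x):=\F_{k,N}(x)+\frac{\zeta(k+N)}x .
\]
The \emph{dual} pair $(1+\kappa,1/N)$ lies in the same range, and its dual is $(k,N)$. We write $\gamma$ for Euler's constant and $\gamma_1$ for the first Stieltjes constant.

\subsection{Functional equations for $\F_{k,N}(x)$}

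\begin{theorem}\label{inv}
Let $N=p/q$ in lowest terms and let $qk\in\Z$. Choose integers $\lambda,\nu$ with $k-1=\lambda N+\nu$, taking $\lambda=\nu=0$ if $k=1$. Then for $|\arg x|<\pi/q$,
\begin{multline}\label{inveq}
(-1)^\lambda\sumpp_{j=-(q-1)}^{q-1}e^{-\frac{i\pi j\lambda}q}\,\G_{k,N}\left(e^{\frac{i\pi j}q}x\right)\\
+\frac{(-1)^\nu}Nx^\kappa\sumpp_{j=-(p-1)}^{p-1}e^{-\frac{i\pi j\nu}p}\,\G_{1+\kappa,\frac1N}\left(e^{\frac{i\pi j}p}x^{-\frac1N}\right)=\mathscr R(x).
\end{multline}
Here, for $k=1$,
\[
\mathscr R(x):=\frac qN\left\{\frac{\pi^2}{6q^2}+\frac12\log^2x-(N-1)\gamma\log x-N\gamma^2-(N^2+1)\gamma_1\right\},
\]
and for $k\ne1$,
\[
\mathscr R(x):=R_1(x)+\frac{x^\kappa}NR_2(x)-q\sum_{\substack{0<r<\kappa\\ r\equiv\lambda\ (\mathrm{mod}\ q)}}(-1)^{\frac{\lambda-r}q}\zeta(1+r)\zeta(k-Nr)x^r,
\]
where
\begin{align*}
R_1(x)&:=\begin{cases}\pi\zeta(k)/\sin(\pi\lambda/q)&\text{if }q\nmid\lambda,\\
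(-1)^{\lambda/q}q\left\{N\zeta'(k)-(\gamma+\log x)\zeta(k)\right\}&\text{if }q\mid\lambda,\end{cases}\\
R_2(x)&:=\begin{cases}\pi\zeta(1+\kappa)/\sin(\pi\nu/p)&\text{if }p\nmid\nu,\\
(-1)^{\nu/p}q\left\{\zeta'(1+\kappa)+(\log x-N\gamma)\zeta(1+\kappa)\right\}&\text{if }p\mid\nu.\end{cases}
\end{align*}
\end{theorem}

We call \eqref{inveq} the \emph{inversion formula}. The case $q=1$, $\lambda=0$ is the evaluation of \eqref{old} in \cite{dgk,gk}. An example with $q>1$, valid for $\mathrm{Re}(x)>0$, is
\[
\F_{1,\frac32}(ix)+\F_{1,\frac32}(-ix)+\frac23\sum_{\omega^3=1}\F_{1,\frac23}\left(\omega x^{-\frac23}\right)
=\frac{\pi^2}{18}+\frac23\log^2x-\frac{2\gamma}3\log x-2\gamma^2-\frac{13}3\gamma_1 .
\]

For $x\notin\R$, define the odd function
\[
\Lambda_{k,N}(x):=\F_{k,N}(x)-\F_{k,N}(-x)+\frac{\zeta(k+N)}x .
\]

\begin{theorem}\label{hecke}
Let $N\in\N$, let $\ell$ be a prime, and write $\Lambda=\Lambda_{k,N}$. Then for $x\notin\R$,
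\begin{align}
\Lambda(x+1)&=\Lambda(x),\label{per}\\
\frac1\ell\sum_{h=0}^{\ell-1}\Lambda\left(x+\frac h\ell\right)&=\Lambda(\ell x)+\ell^{-k}\Lambda(\ell^Nx)-\ell^{-k}\Lambda(\ell^{N+1}x).\label{hec}
\end{align}
\end{theorem}

\subsection{Completeness of these functional equations}

To exclude further equations we need a wide notion of closed form. Call a holomorphic function on a disc \emph{tame} if there is a countable set $S\subset\CC$ such that the function continues analytically along every path in $\CC\setminus S$ that starts in the disc. This is a variant of Khovanskii's $\mathcal S$-functions \cite{kh}. We always allow discs to be shrunk.

Algebraic functions, functions meromorphic on $\CC$, and solutions of linear differential equations with polynomial coefficients are tame. This includes powers, logarithms and polylogarithms. Sums, products, quotients and composites of tame functions are tame, since a non-constant analytic function takes a given value at only countably many points of its Riemann surface.

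Call a function \emph{admissible} if it is injective and both it and its inverse are tame. Examples are the non-constant algebraic functions, $x^c$ with $c\neq0$, $e^x$, $\log x$, and all their composites. By a \emph{functional equation} we mean an identity
\begin{equation}\label{fe}
\sum_{j=1}^Ja_j(x)\,\F_{k_j,N_j}(\phi_j(x))=E(x)
\end{equation}
on a disc $D$, subject to the following conditions. The functions $E$ and $a_j\not\equiv0$ are tame, the $\phi_j:D\to\CC\setminus(-\infty,0]$ are admissible, and the triples $(k_j,N_j,\phi_j)$ are distinct. We regard the left side as a formal sum of its terms. Each of \eqref{inveq}, \eqref{per} and \eqref{hec} has this form once the values of $\F$ are collected on the left and everything else on the right.

\begin{theorem}\label{main}
In any functional equation \eqref{fe}, the formal sum of the non-classical terms is a finite linear combination, with tame coefficients, of the left sides of \eqref{inveq}, \eqref{per} and \eqref{hec} with $x$ replaced by admissible functions. In particular this sum is tame, and the classical terms, if there are any, form a functional equation by themselves.
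\end{theorem}

\subsection{The range of the inversion formula and the three-term problem}

\begin{corollary}\label{sharp}
The function $\F_{k,N}(x)$ occurs in a functional equation whose arguments are all monomials $c_1x^{c_2}$ if and only if $N=p/q$ in lowest terms and $qk\in\Z$. If this condition fails and $N\notin\N$, then $\F_{k,N}$ occurs in no functional equation at all.
\end{corollary}

\begin{corollary}\label{nothree}
Consider a functional equation with $J\geq1$ terms, none of them classical.
\begin{enumerate}
\item[(i)] Two of its terms have the same parameters and have arguments whose quotient is a root of unity other than $1$.
\item[(ii)] We have $J\ge3$. If $J=3$, the equation is a multiple of \eqref{inveq} with $N=2$, after an admissible substitution.
\end{enumerate}
\end{corollary}

The equation in (ii) involves two different functions, with $N=2$ and $N=1/2$. Hence a single function $\F_{k,N}$ satisfies a three-term equation only if it is classical. By (i), a non-classical function satisfies no equation of any length whose arguments are all positive on a real interval. In particular, $1$ and the functions \eqref{guess} are then linearly independent over the field of tame functions.

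\section{Proofs of the functional equations}

Let $Z(s):=\zeta(1-s)\zeta(k+Ns)$, and let $\int_{(c)}$ denote integration upwards along $\mathrm{Re}(s)=c$. Kloosterman's formula \cite[Equation (2.9.2)]{titch} states that
\[
\psi(x)+\frac1x-\log x=-\frac1{2i}\int_{(c)}\frac{\zeta(1-s)}{\sin\pi s}x^{-s}\,ds\qquad(0<c<1).
\]
By analytic continuation it holds for $|\arg x|<\pi$. Summing over $n$ gives
\begin{equation}\label{m1}
\G_{k,N}(x)=-\frac1{2i}\int_{(c)}\frac{Z(s)}{\sin\pi s}x^{-s}\,ds,\qquad\max(0,-\kappa)<c<1.
\end{equation}
Apply this to the dual pair and replace $s$ by $1-k-Ns$. For $|\arg y|<\pi$ we obtain
\begin{equation}\label{m2}
\frac1N\G_{1+\kappa,\frac1N}(y)=-\frac1{2i}\int_{(c')}\frac{Z(s)\,y^{k-1+Ns}}{\sin\pi(k+Ns)}\,ds,\qquad-\frac kN<c'<\min(0,-\kappa).
\end{equation}
Since $Z$ grows polynomially in vertical strips, all integrands in this section decay exponentially. This justifies the shifts of contour.

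\begin{proof}[Proof of Theorem \ref{inv}]
Summing geometric series, and using $N(s+\lambda)=k+Ns-1-\nu$, we find
\[
\sumpp_{|j|<q}e^{-\frac{i\pi j(s+\lambda)}q}=\frac{(-1)^\lambda\sin\pi s}{\sin(\pi(s+\lambda)/q)},\qquad
\sumpp_{|j|<p}e^{\frac{i\pi j(k-1+Ns-\nu)}p}=\frac{(-1)^{\nu+1}\sin\pi(k+Ns)}{\sin(\pi(s+\lambda)/q)},
\]
where $j$ runs as in \eqref{inveq}. By \eqref{m1} and \eqref{m2}, the left side of \eqref{inveq} equals
\[
\frac1{2\pi i}\left(\int_{(c')}-\int_{(c)}\right)\frac{\pi Z(s)x^{-s}}{\sin(\pi(s+\lambda)/q)}\,ds.
\]
This is minus the sum of the residues between the two lines. The poles there are $s=0$, $s=-\kappa$, and the points $s=-r$ with $0\le r<-c'$ and $r\equiv\lambda\pmod q$. For such $r$ the number $k-Nr$ is a positive integer, so $r\le\kappa$.

We use $\zeta(1+z)=z^{-1}+\gamma-\gamma_1z+\cdots$. If $k\ne1$, the poles at $0$ and $-\kappa$ contribute $R_1(x)$ and $x^\kappa R_2(x)/N$. The other poles are simple and give the finite sum. If $k=1$, the only pole is $s=0$, where
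\[
Z(s)=-\frac1{Ns^2}-\frac{(N-1)\gamma}{Ns}+\gamma^2+\frac{N^2+1}N\gamma_1+\cdots,\qquad
\frac\pi{\sin(\pi s/q)}=\frac qs+\frac{\pi^2s}{6q}+\cdots.
\]
This gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
The reflection formula $\psi(z)-\psi(-z)=-1/z-\pi\cot\pi z$ gives, for every pair $(k,N)$,
\begin{equation}\label{lambert}
\Lambda_{k,N}(x)=2\pi i\sum_{n=1}^\infty\frac{n^{-k}}{e^{-2\pi in^Nx}-1}\qquad(\mathrm{Im}(x)>0).
\end{equation}
For $N\in\N$ this is $2\pi i\sum_{r\ge1}c(r)e^{2\pi irx}$, where $\sum c(r)r^{-s}=\zeta(s)\zeta(k+Ns)$. This proves \eqref{per}.

The part of the Fourier series with $\ell\nmid r$ is $\Lambda(x)-\ell^{-1}\sum_h\Lambda(x+h/\ell)$. On the other hand, restricting to $\ell\nmid r$ multiplies the Dirichlet series by $(1-\ell^{-s})(1-\ell^{-k-Ns})$. So the same part equals
\[
\Lambda(x)-\Lambda(\ell x)-\ell^{-k}\Lambda(\ell^Nx)+\ell^{-k}\Lambda(\ell^{N+1}x),
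\]
which proves \eqref{hec}. Both identities pass to the lower half-plane because $\Lambda$ is odd.
\end{proof}

We also need a local substitute for the inversion formula, valid for all parameters.

\begin{lemma}\label{cross}
For every $(k,N)$ there are a function $h$, holomorphic in the sector $|\arg u|<\pi\min(1,N)$, and finite linear combinations $e_+,e_-$ of functions $u^b\log^ju$, such that
\[
\G_{k,N}(-u)+\frac{u^\kappa}N\G_{1+\kappa,\frac1N}\left(-u^{-\frac1N}\right)=h(u)+e_\pm(u)
\]
whenever $u$ lies in the sector and $\pm\mathrm{Im}(u)>0$.
\end{lemma}

\begin{proof}
Take $x=e^{\mp i\pi}u$ in \eqref{m1} and $y=e^{\pm i\pi}u^{-1/N}$ in \eqref{m2}. The left side becomes
\[
-\frac1{2i}\int_{(c)}Z(s)(\cot\pi s\pm i)u^{-s}\,ds+\frac1{2i}\int_{(c')}Z(s)(\cot\pi(k+Ns)\pm i)u^{-s}\,ds.
\]
Choose $c$ with $k+Nc\notin\Z$ and move the second integral to $\mathrm{Re}(s)=c$. The finitely many residues give $e_\pm$. What remains is
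\[
h(u):=\frac1{2i}\int_{(c)}Z(s)\left(\cot\pi(k+Ns)-\cot\pi s\right)u^{-s}\,ds.
\]
This does not depend on the sign. It is holomorphic in the whole sector, since the difference of cotangents is $O(e^{-2\pi\min(1,N)|\mathrm{Im}(s)|})$.
\end{proof}

\section{The singularities of $\F_{k,N}(x)$ on the negative axis}

In this section $N\ge1$. For real $u$ define the even function
\[
W(u)=W_{k,N}(u):=\sum_{\substack{n\ge1\\ n^Nu\in\Z}}n^{-k-N}.
\]
The $n$th term of \eqref{lambert}, including the factor $2\pi i$, has modulus at most $n^{-k-N}/\mathrm{Im}(x)$. Also $\F_{k,N}(-u)=\G_{k,N}(u)-\Lambda_{k,N}(u)$. So by dominated convergence, as $u\to u_0$ non-tangentially from either half-plane,
\begin{equation}\label{res}
(u-u_0)\Lambda_{k,N}(u)\to-W(u_0)\quad(u_0\in\R),\qquad
(u-u_0)\F_{k,N}(-u)\to W(u_0)\quad(u_0>0).
\end{equation}

For real $\omega$ let $H_\omega:=\{r\in\Q_{>0}:r^\omega\in\Q\}$. The six exponentials theorem \cite[Chapter II]{lang} states that if $x_1,x_2$ are linearly independent over $\Q$, and so are $y_1,y_2,y_3$, then one of the numbers $e^{x_hy_j}$ is transcendental. Taking $x_1=1$ and $x_2=\omega$ shows that $H_\omega$ has rank at most $2$ for irrational $\omega$. Hence:
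\begin{equation}\label{six}
\text{if $\omega\notin\Q$, only finitely many primes occur in the numbers $r$ and $r^\omega$ with $r\in H_\omega$.}
\end{equation}

Suppose that $W(u)\ne0$, and let $n_1$ be the least $n$ with $n^Nu\in\Z$. If $N=p/q$ in lowest terms, the $n$ with this property are the numbers $n_1d^q$ with $d\in\N$. If $N$ is irrational and $u\neq0$, they agree with $n_1$ outside a fixed finite set of primes, by \eqref{six}. Therefore
\begin{equation}\label{size}
W(u)=\zeta(q(k+N))\,n_1^{-k-N}\quad(N=p/q),\qquad W(u)\ll_\epsilon n_1^{-k-N+\epsilon}\quad(N\notin\Q).
\end{equation}

Let $Q_N:=\{m/n^N:m,n\in\Q_{>0}\}$. We define a group of maps by
\[
\A_N:=\begin{cases}
\mathrm{PGL}_2(\Q)&\text{if }N=1,\\
\{u\mapsto\alpha u+\beta:\ \alpha\in\Q^\times,\ \beta\in\Q\}&\text{if }N\in\N,\ N\ge2,\\
\{u\mapsto\alpha u:\ \alpha\in Q_N\}&\text{if }N\notin\N.
\end{cases}
\]

\subsection{Relations among the residues}

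\begin{lemma}\label{prog}
Let $y\in Q_N$ and let $g(u)=\alpha u+\beta$ belong to $\A_N$. There is an $M\in\N$ such that
\[
W\left(g(ym/n^N)\right)=n^{-k-N}\,W(g(y))
\]
for all coprime $m,n\in\N$ with $m\equiv n\equiv1\pmod M$.
\end{lemma}

\begin{proof}
First let $N\in\N$. Choose $M$ so that $M\alpha y$ and $M\beta$ are integers and $\alpha y$ is a unit at every prime not dividing $M$. Then $g(ym/n^N)=g(y)+\alpha y(m-n^N)/n^N$. The denominator of this number is $n^N$ times that of $g(y)$, and the latter is prime to $n$. Now use \eqref{size}.

Next let $N\notin\N$, and write $z:=g(y)=m_0/n_0^N$ with $m_0,n_0\in\Q_{>0}$. Let $M$ be divisible by the primes occurring in $m_0$ and $n_0$ and, if $N\notin\Q$, by the primes in \eqref{six} for $\omega=N$. If $e>0$ and $e^Nz$ are rational, then $e/n_0\in H_N$. Hence the $\ell$-adic valuations satisfy $v_\ell(e^Nz)=Nv_\ell(e)$ for all primes $\ell\nmid M$.

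Suppose that $d\in\N$ and $d^Nzm/n^N\in\Z$, and put $e=d/n$. The valuations at the primes dividing $n$ show that $e\in\N$. Those at the primes dividing $m$ then show that $e^Nz\in\Z$. Conversely, every $e\in\N$ with $e^Nz\in\Z$ gives such a $d=ne$. Summing $d^{-k-N}$ proves the lemma.
\end{proof}

\begin{lemma}\label{indep}
The functions $y\mapsto W(\alpha y)$, $\alpha>0$, are linearly independent on $(0,\infty)$.
\end{lemma}

\begin{proof}
With $\mu$ the M\"obius function, $\sum_d\mu(d)d^{-k-N}W(d^Ny)=\mathbf 1_\Z(y)$. So a relation $\sum c_\alpha W(\alpha y)=0$ implies $\sum c_\alpha\mathbf 1_\Z(\alpha y)=0$. If $\alpha$ is the largest index with $c_\alpha\ne0$, then $y=1/\alpha$ gives a contradiction.
\end{proof}

\begin{lemma}\label{tree}
Let $N\in\N$, $\alpha_j\in\Q^\times$, $\beta_j\in\Q$ and $c_j\in\CC$. Suppose that
\[
\sum_jc_j\alpha_j^{-1}W(\alpha_jy+\beta_j)=0\qquad\text{for all }y\in\Q.
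\]
Then the formal sum $\sum_jc_j\Lambda_{k,N}(\alpha_jx+\beta_j)$ is reduced to zero by the oddness of $\Lambda_{k,N}$ and by the relations \eqref{per} and \eqref{hec} at rational affine functions of $x$. In particular, it vanishes for $x\notin\R$.
\end{lemma}

\begin{proof}
By oddness we may take $\alpha_j>0$. Choose a finite set $\Sigma$ of primes such that the $\beta_j$ lie in the ring $\Z_\Sigma:=\Z[1/\ell:\ell\in\Sigma]$ and the $\alpha_j$ are units of it. Let $V$ be the vector space spanned by the symbols $\Lambda(\alpha x+\beta)$ with such $\alpha,\beta$, modulo \eqref{per}. By the Chinese remainder theorem, these symbols correspond bijectively to the tuples of balls
\[
B_\ell=\{y\in\Q_\ell:\alpha y+\beta\in\Z_\ell\}\qquad(\ell\in\Sigma).
\]
Thus $V=\bigotimes_{\ell\in\Sigma}V_\ell$, where $V_\ell$ has the balls of $\Q_\ell$ as a basis.

Define a linear map $\theta_\ell$ from $V_\ell$ to the locally constant functions on $\Q_\ell$ by
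\[
\theta_\ell(B_\ell)(y):=|\alpha|_\ell\,\ell^{-(k+N)\lceil e/N\rceil},\qquad e:=\max(0,-v_\ell(\alpha y+\beta)).
\]
By \eqref{size}, $\alpha^{-1}W(\alpha y+\beta)=\zeta(k+N)\prod_\ell\theta_\ell(B_\ell)(y)$ for $y\in\Z_\Sigma$. Since $\Z_\Sigma$ is dense in $\prod_\ell\Q_\ell$, our sum lies in the kernel of $\bigotimes\theta_\ell$. This kernel is $\sum_\ell\ker\theta_\ell\otimes\bigotimes_{\ell'\ne\ell}V_{\ell'}$.

The relation \eqref{hec} changes only the ball at $\ell$. It has the form $h_B\otimes\bigotimes_{\ell'\neq\ell}B_{\ell'}$, where $B$ and the $B_{\ell'}$ are arbitrary balls. Here $h_B$ is the average of the $\ell$ maximal proper sub-balls of $B$, which we call its children, minus a combination of balls containing $B$. By \eqref{hec} and \eqref{res}, $h_B\in\ker\theta_\ell$. It remains to show that the $h_B$ span $\ker\theta_\ell$.

Take $v\ne0$ in $\ker\theta_\ell$, and let $B$ be the parent of a ball of least radius in $v$. A ball of $v$ that is not a child of $B$ either contains $B$ or is disjoint from it, so its image under $\theta_\ell$ is constant on $B$. For a child $B'$, the image restricted to $B$ is a constant plus $c\mathbf 1_{B'}$, with the same $c>0$ for each child. Hence all children of $B$ have the same coefficient in $v$. We can remove them by subtracting a multiple of $h_B$, and this introduces only balls containing $B$.

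Repeat the process. If it never reached $0$, the least radius would tend to infinity, while each ball present would contain one of the original balls. Eventually every ball present would contain $0$. Then two children of one ball could not both occur, contrary to what we have just shown.
\end{proof}

\subsection{Maps that match the singularities}

Put $\sigma:=(k+N)/(N+1)$ and
\[
P_{k,N}(T):=\{u>0:\ W_{k,N}(u)\ge T^{-\sigma}\}.
\]
This set contains all $m/n^N$ with $m,n\in\N$ and $n^{N+1}\le T$. Conversely, by \eqref{size}, each of its elements is $m/n^N$ with $m,n\in\N$ and $n\le X$, where
\begin{equation}\label{X}
X=T^{\frac1{N+1}+o(1)},\qquad\text{and}\quad X\asymp T^{\frac1{N+1}}\ \text{ if }N\in\Q.
\end{equation}
In particular, a bounded interval contains at most $T^{1+o(1)}$ elements of $P_{k,N}(T)$.

We use two classical counting results. Jarn\'ik's theorem \cite{jarnik} says that a strictly convex arc of length at most $L$, with $L\ge1$, contains $O(L^{2/3})$ lattice points.

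The second is the density form of Hilbert's irreducibility theorem. \emph{If a polynomial $\Pi\in\Q[x,y,z]$ has no root $z\in\Q(x,y)$, then $\Pi(m,n,z)$ has a rational root for only $o(B_1B_2)$ integer pairs $(m,n)\in[1,B_1]\times[1,B_2]$, as $\min(B_1,B_2)\to\infty$.} Indeed, these pairs form a thin set. By \cite[Section 3.6]{serre}, it is a finite union of sets each of which occupies at most $c\ell^2$ classes modulo $\ell$, with $c<1$, for infinitely many primes $\ell$. The Chinese remainder theorem then gives the statement for boxes of any shape.

\begin{proposition}\label{rigid}
Let $N,N'\ge1$ and let $I\subset(0,\infty)$ be a compact interval. Let $f$ be real analytic and positive, with $f'\ne0$, on a neighbourhood of $I$. Suppose that, for a sequence $T\to\infty$, there are $\gg T$ points $u\in I\cap P_{k,N}(T)$ with $f(u)\in P_{k',N'}(T)$. Then $N=N'$ and $f\in\A_N$.
\end{proposition}

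\begin{proof}
The hypothesis is symmetric in $f$ and $f^{-1}$. For each of the points $u$, choose one quadruple $(m,n,m',n')\in\N^4$ with
\[
u=m/n^N,\qquad f(u)=m'/n'^{N'},\qquad n\le X,\quad n'\le X',
\]
where $X$ and $X'$ are given by \eqref{X}. Then $m\ll X^N$ and $m'\ll X'^{N'}$. Each of $(m,n)$ and $(m',n')$ determines the quadruple. Unless $N=N'=1$, we have $XX'\le T^{1-\eta}$ for some $\eta>0$ and all large $T$.

\textbf{Step 1}: \emph{$f$ is algebraic.} Suppose not. We claim that, uniformly in $A,B\ge1$, the curve $\{(Au,Bf(u)):u\in I\}$ has $O_\epsilon(H^\epsilon)$ points whose coordinates are rationals of height at most $H$. We may assume that $A,B\ll H$.

Fix $d$ and put $\Delta=(d+1)^2$. Take $\Delta$ such points whose parameters $u_j$ lie in an interval of length $\delta$. Consider the determinant with entries $(Au_j)^r(Bf(u_j))^s$, where $0\le r,s\le d$. By Taylor's theorem it is $O(H^{d\Delta}\delta^{\Delta(\Delta-1)/2})$. It is also rational, with denominator at most $H^{2d\Delta}$. So it vanishes if $\delta$ is a small constant times $H^{-6/(d+2)}$.

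Hence all the parameters in an interval of that length are zeros of one non-trivial combination of the functions $u^rf(u)^s$. These functions are linearly independent. By compactness and Hurwitz's theorem, the number of zeros in $I$ of such a combination is bounded. This gives $O(H^{6/(d+2)})$ points and proves the claim.

If $N=N'=1$, the claim with $A=B=1$ contradicts the hypothesis. Otherwise some pair $(n,n')$ occurs in $\gg T^\eta$ quadruples. The corresponding points $(m,m')$ contradict the claim with $A=n^N$ and $B=n'^{N'}$.

\textbf{Step 2}: \emph{one of $N,N'$ is irrational.} By symmetry, let $N'\notin\Q$. Let $\Pi(u,f(u))=0$ with $\Pi\in\CC[u,v]$ irreducible. Discard the $o(T)$ quadruples whose pair $(n,n')$ occurs at most $(\deg\Pi)^2$ times. For each remaining pair, the curve
\begin{equation}\label{curve}
\Pi(x/n^N,\,y/n'^{N'})=0
\end{equation}
has more than $(\deg\Pi)^2$ rational points. By B\'ezout's theorem it equals each of its conjugates under $\mathrm{Aut}(\CC)$. So the ratios of its coefficients are rational.

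The polynomial $\Pi$ has two monomials with different exponents of $v$. Hence there are $c\ne0$ and integers $e$ and $e'\ne0$, independent of the pair, with
\begin{equation}\label{coset}
c\,n^{eN}n'^{\,e'N'}\in\Q.
\end{equation}
By \eqref{six}, a coset of $H_\omega$ with $\omega\notin\Q$ contains only $T^{o(1)}$ integers up to $X'$. But $n'$ takes $\gg T/X'^{N'}=T^{1/(N'+1)-o(1)}$ values, so these values do not lie in one such coset. If $N=p/q$ were rational, \eqref{coset} would put them in one coset of $H_{qe'N'}$. Thus $N$ is irrational too.

By \eqref{coset}, each $n$ is paired with only $T^{o(1)}$ values of $n'$. So some pair $(n,n')$ occurs at least $T^{N/(N+1)-o(1)}$ times. Since $m'\le T^{N'/(N'+1)+o(1)}$, we get $N\le N'$, and by symmetry $N=N'$.

For this pair, the arc $\{(n^Nu,n'^Nf(u)):u\in I\}$ has length at most $L=T^{N/(N+1)+o(1)}$ and contains at least $L^{1-o(1)}$ lattice points. If $f''\not\equiv0$, the arc consists of a bounded number of strictly convex pieces, which contradicts Jarn\'ik's theorem. Hence $f(u)=\alpha u+\beta$. By \eqref{curve}, the numbers $\beta n'^N$ and $\alpha(n'/n)^N$ are rational for all remaining pairs. The values of $n'$ do not lie in one coset of $H_N$, so $\beta=0$. Then $\alpha\in Q_N$, as required.

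\textbf{Step 3}: \emph{$N=p/q$ and $N'=p'/q'$ in lowest terms.} By \eqref{X}, the pairs $(m,n)$ fill a positive proportion of a box with $O(T)$ points, and so do the pairs $(m',n')$. Put
\[
t=u^q=m^q/n^p,\qquad t'=f(u)^{q'}=m'^{q'}/n'^{p'}.
\]
The irreducible relation $\Pi(t,t')=0$ has infinitely many rational solutions, so we may take its coefficients to be rational. The field $\Q(x,y)$ is purely transcendental over $\Q(x^q/y^p)$. Hence $\Pi(x^q/y^p,z)$ is irreducible over $\Q(x,y)$. By Hilbert's theorem $\Pi$ has degree one in $t'$, and by symmetry it has degree one in $t$. So $t'=(at+b)/(ct+d)$ with integers $a,b,c,d$ and $ad\ne bc$.

Only $O(T/K)$ quadruples have $\gcd(m,n)>K$ or $\gcd(m',n')>K$. We discard them for a large fixed $K$. For the others,
\[
m'^{q'}=r(am^q+bn^p),\qquad n'^{p'}=r(cm^q+dn^p)
\]
with $r\in\Q^\times$. The left sides have bounded greatest common divisor, and so do the two brackets. Thus $r$ takes finitely many values, and we may assume that it is fixed. By Hilbert's theorem, $r(ax^q+by^p)$ is a $q'$th power and $r(cx^q+dy^p)$ is a $p'$th power in $\Q[x,y]$.

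The second polynomial is non-constant of degree at most $p$. So $p'\le p$, and by symmetry $p=p'$. If $p=1$, then $N=N'=1$ and we are done. If $p>1$, then $q<p$, and the degree in $x$ forces $c=0$. Then $a\ne0$, so $q'\mid q$, and by symmetry $q=q'$. If $q=1$ we are again done. If $q>1$, then $b=0$, because $ax^q+by^p$ is squarefree when $ab\ne0$. So $f(u)=\alpha u$, and any one quadruple shows that $\alpha\in Q_N$.
\end{proof}

\section{Proofs of the classification and its corollaries}

\subsection{Continuing a functional equation across its natural boundaries}

Fix a functional equation \eqref{fe}. Choose a countable set $S$ such that $E$, the $a_j$ and the $\phi_j$ continue along all paths from $D$ that avoid $S$. We enlarge $S$ so that $\Q\subset S$ and so that, at the end $x_0$ of any such path,
\begin{enumerate}
\item[(a)] $\phi_j'(x_0)\ne0$ and $\phi_j(x_0)\notin\Q$ for all $j$;
\item[(b)] those curves $\mathrm{Im}(\phi_j)=0$ which pass through $x_0$ coincide near $x_0$.
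\end{enumerate}
Two smooth real analytic curves either coincide near a common point or meet there in an isolated point. So (a) and (b) fail at only countably many points of the common Riemann surface of the $\phi_j$, and $S$ remains countable.

From now on all paths avoid $S$. Call a holomorphic function on a domain \emph{regular} if it continues along every such path starting in the domain. A domain with a countable set removed is path-connected, so regularity can be checked on any subdomain.

Continue the $a_j$ and $\phi_j$ along a path from $D$ to $x_0$. Let $\Phi$ be the left side of \eqref{fe} formed with the continued functions, each $\F_{k,N}$ still being given by \eqref{def}. Call the $j$th term \emph{active} if $\phi_j(x_0)<0$. The other terms are holomorphic near $x_0$. If there are active terms, then a small neighbourhood $U$ of $x_0$ is cut into halves $U_\pm$ by an analytic arc $\Gamma$. The active $\phi_j$ are negative on $\Gamma$ and non-real on $U_\pm$.

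Write $f\approx g$ if $f-g=h+e_\pm$ on $U_\pm$, where $h$ is holomorphic on $U$ and the $e_\pm$ are regular. We shrink $U$ as needed. Since $x_0\notin S$, each of $e_\pm$ then extends holomorphically to $U$. Let $u$ be regular with $u'(x_0)\neq0$, positive on $\Gamma$, and non-zero along all paths. Lemma \ref{cross} and the definition of $\Lambda_{k,N}$ give
\begin{equation}\label{rules}
\F_{1+\kappa,\frac1N}\left(-u^{-\frac1N}\right)\approx-Nu^{-\kappa}\F_{k,N}(-u),\qquad \F_{k,N}(-u)\approx-\Lambda_{k,N}(u),
\end{equation}
where the powers of $u$ are positive on $\Gamma$.

Use the first rule to replace each active term with $N_j<1$ by a term with the dual parameters. All active terms are now multiples of functions $\F_{k,N}(-u)$ with $N\ge1$. Put two of them in the same \emph{class} if they have the same $(k,N)$ and their functions $u$ are related by an element of $\A_N$. In each class choose a coordinate $t=g(u)$, where $g\in\A_N$ and $u$ belongs to one of its terms. If $N>1$, every $u$ in the class is affine in $t$.

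If $N=1$, we make one more reduction. Let $|v|$ stand for whichever of $\pm v$ is positive on $\Gamma$. By (a) and \eqref{rules}, $\Lambda_{k,1}(1/v)\approx-|v|^{1-k}\Lambda_{k,1}(v)$ for every rational M\"obius transform $v$ of $t$. Together with oddness and \eqref{per}, this gives
\begin{equation}\label{gl2}
\Lambda_{k,1}\left(\frac{av+b}{cv+d}\right)\approx(ad-bc)\,|cv+d|^{1-k}\Lambda_{k,1}(v)\qquad\text{for }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{GL}_2(\Z).
\end{equation}
The group $\mathrm{GL}_2(\Z)$ is transitive on $\mathbb P^1(\Q)$. So each $u$ that is not affine in $t$ equals $(av+b)/(cv+d)$, with $v$ affine in $t$ and positive on $\Gamma$. We use \eqref{gl2} and \eqref{rules} to replace $u$ by $v$. This multiplies the coefficient by a constant times $|t-\tau|^{1-k}$, where $\tau$ is the pole of $u$ as a function of $t$.

After these reductions each class has the form
\begin{equation}\label{class}
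\sum_jb_j(x)\,\F_{k,N}(-\alpha_jt-\beta_j),
\end{equation}
where the $b_j$ are regular and the maps $t\mapsto\alpha_jt+\beta_j$ lie in $\A_N$.

\begin{proposition}\label{cancel}
At the end of every path from $D$, every class \eqref{class} satisfies
\begin{equation}\label{star}
\sum_jb_j(x)\,\alpha_j^{-1}W_{k,N}(\alpha_jy+\beta_j)=0\qquad(x\in U,\ y>0).
\end{equation}
If $N\in\N$, this holds for all real $y$.
\end{proposition}

\begin{proof}
If $N\in\N$, the left side of \eqref{star} is periodic in $y$. This gives the last assertion. It also allows us to assume $t>0$ on $\Gamma$, which is automatic if $N\notin\N$.

Suppose that $\Phi$ is regular on one half of $U$. We show that \eqref{star} then holds and that $\Phi$ is regular on the other half. The proposition follows, because $\Phi=E$ is regular on $D$ and any path is covered by a finite chain of neighbourhoods $U$.

By assumption, $\Phi$ extends holomorphically from one half to a neighbourhood of $x_0$. So $(x-\xi)\Phi(x)\to0$ as $x$ approaches a nearby point $\xi\in\Gamma$ along the normal in that half. By \eqref{res},
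\begin{equation}\label{total}
\sum_{\mathcal C}r_{\mathcal C}(\xi)=0,\qquad r_{\mathcal C}(\xi):=\frac1{t'(\xi)}\sum_jb_j(\xi)\,\alpha_j^{-1}W_{k,N}(\alpha_jt(\xi)+\beta_j),
\end{equation}
where $\mathcal C$ runs over the classes. A class that satisfies \eqref{star} has $r_{\mathcal C}=0$.

Suppose that some classes fail \eqref{star}, and choose such a class $\mathcal C$ with $\sigma=(k+N)/(N+1)$ least. Choose $y>0$ and a closed subarc $\Gamma_0\subset\Gamma$ on which the left side of \eqref{star} has no zero. Necessarily $y\in Q_N$. Take an $M$ that serves in Lemma \ref{prog} for $y$ and all the maps in \eqref{class}, and also for the point $1$ and the identity map. Consider the points $\xi\in\Gamma_0$ with
\[
t(\xi)=ym/n^N,\qquad\gcd(m,n)=1,\qquad m\equiv n\equiv1\ (\mathrm{mod}\ M),\qquad n^{N+1}\le T.
\]
By M\"obius inversion there are $\gg T$ such pairs $(m,n)$. They give distinct points, since $W(m/n^N)=n^{-k-N}W(1)$ determines $n$. By Lemma \ref{prog}, at each of them
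\[
|r_{\mathcal C}(\xi)|\gg n^{-k-N}\ge T^{-\sigma}.
\]

By \eqref{total}, some term $\F_{k',N'}(-\tilde u)$ of another failing class has $W_{k',N'}(\tilde u(\xi))\gg T^{-\sigma}$. Along a sequence $T\to\infty$, one fixed term does so at $\gg T$ of our points. At these points $\tilde u(\xi)\in P_{k',N'}(KT^{\sigma/\sigma'})$, where $K\geq1$ is a constant and $\sigma'=(k'+N')/(N'+1)\ge\sigma$. This set has at most $T^{\sigma/\sigma'+o(1)}$ elements in a bounded interval, so $\sigma'=\sigma$.

Now apply Proposition \ref{rigid}, with $KT$ in place of $T$, to the map $t/y\mapsto\tilde u$. It gives $N'=N$, hence $k'=k$, and $\tilde u=g(t)$ with $g\in\A_N$. So the term belongs to $\mathcal C$. This contradiction proves \eqref{star}.

If $N\notin\N$, the sum \eqref{class} is now zero by Lemma \ref{indep}. If $N\in\N$, it is $\approx-\sum_jb_j\Lambda_{k,N}(\alpha_jt+\beta_j)$, which is zero by Lemma \ref{tree}. Therefore $\Phi\approx0$, that is, $\Phi=h+e_\pm$ on $U_\pm$. Since $\Phi$ is regular on one half, $h$ is regular. Hence $\Phi$ is regular on the other half.
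\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a non-classical pair $(k,N)$ with $N\ge1$. We treat the terms of \eqref{fe} that have these parameters or the dual ones. Let $a(\phi)$ be the coefficient of $\F_{k,N}(\phi)$. Let $a^*(\chi)$ be that of $\F_{1+\kappa,1/N}(\chi)$ if $N>1$, and put $a^*=0$ if $N=1$. An absent term has coefficient zero.

An admissible change of variable turns a functional equation into another one. So we may choose the variable afresh for each group of terms. Also, \eqref{star} is for each $y$ an identity between analytic functions of $x$, so it can be continued back along the path to $D$.

\textbf{Case 1}: $N\notin\N$. Take one of the terms, and choose the variable $z$ so that it is $\F_{k,N}(-e^z)$ or $\F_{1+\kappa,1/N}(-e^{-z/N})$. For $h,j\in\Z$, follow a path to a point where $z+2\pi i(hN+j)$ is real, and put $u=e^{z+2\pi i(hN+j)}$. By \eqref{star} and Lemma \ref{indep}, the total coefficient of $\F_{k,N}(-u)$ after the reduction \eqref{rules} is zero. Hence, on $D$,
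\begin{equation}\label{orbit}
a\left(-e^{z+2\pi ihN}\right)=Ne^{-\kappa(z+2\pi i(hN+j))}\,a^*\left(-e^{-(z+2\pi ij)/N}\right)\qquad(h,j\in\Z).
\end{equation}

One of these coefficients is non-zero, so all of them are. Since \eqref{fe} has finitely many terms, $N=p/q$ is rational. Replacing $h$ by $h+q$ gives $e^{2\pi iq(k-1)}=1$, so $qk\in\Z$.

The arguments in \eqref{orbit} are the $q$ solutions $\phi$ of $(-\phi)^q=e^{qz}$ and the $p$ solutions $\chi$ of $(-\chi)^{-p}=e^{qz}$. These are exactly the arguments in \eqref{inveq} for $x=(-e^{qz})^{1/q}$. Now \eqref{orbit} determines the $p+q$ coefficients up to a common factor. It also applies to \eqref{inveq}, which is itself a functional equation. So these $p+q$ terms are a tame multiple of the left side of \eqref{inveq}. We subtract this multiple and repeat.

\textbf{Case 2}: $N\in\N$. Define the \emph{base} of $\F_{k,N}(\phi)$ to be $-\phi$. For $N>1$, define the base of $\F_{1+\kappa,1/N}(\chi)$ to be $(-\chi)^{-N}$. Group the terms into \emph{families}, two terms being in the same family if their bases are related by a rational affine map. Fix a family. Take as the variable $t$ one of its bases or the negative of that base, so that, after shrinking, $D$ lies in the upper half-plane.

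The bases in the family have the form $\pm w$, where $w=\alpha(t-\rho)$ with $\alpha\in\Q_{>0}$ and $\rho\in\Q$. For each such pair $(\alpha,\rho)$ and each $j\in\Z$, define $u_j$ and its powers by $\log u_j=\log w-i\pi j$, with $0<\arg w<\pi$ on $D$. The possible terms with base $\pm w$ are $\F_{k,N}(-u_j)$ and, for $N>1$, $\F_{1+\kappa,1/N}(-u_j^{-1/N})$. Put
\[
C_j(\alpha,\rho):=(-1)^j\left\{a(-u_j)-Nu_j^{-\kappa}a^*\left(-u_j^{-1/N}\right)\right\}.
\]

Follow a path to a point of the real axis, and let $\pi j(\rho)$ be the final value of $\arg(t-\rho)$. The active terms with base $\pm w$ are those with index $j(\rho)$. We claim that
\begin{equation}\label{family}
\sum_{\alpha,\rho}C_{j(\rho)}(\alpha,\rho)\,\alpha^{-1}W(\alpha(y-\rho))=0\qquad(y\in\R).
\end{equation}
If $N>1$, the active terms of the family form one class, and \eqref{family} is \eqref{star}.

If $N=1$, the class may also contain terms whose arguments are M\"obius functions of $t$ with a finite pole $\tau$. By \eqref{gl2}, their coefficients in \eqref{star} carry the factor $|t-\tau|^{1-k}$. Precede the path by a loop that winds once around $\tau$ and around no other pole. The same terms of the class are active at the end. After continuation back to $D$, the only change in \eqref{star} is that the terms with pole $\tau$ are multiplied by $e^{\pm2\pi ik}$. This factor is not $1$, because $(k,1)$ is not classical. So for each $\tau$ these terms cancel among themselves, and \eqref{family} follows.

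Fix one of the points $\rho_0$. Use paths that stay in the upper half-plane until they are close to $\rho_0$ and then wind around it. They give $j(\rho_0)$ any integer value, while $j(\rho)=0$ for $\rho<\rho_0$ and $j(\rho)=1$ for $\rho>\rho_0$. Subtract two of the resulting identities \eqref{family} and apply Lemma \ref{indep}. We find that $C_j(\alpha,\rho_0)$ does not depend on $j$. Thus
\begin{equation}\label{const}
C_j(\alpha,\rho)=C(\alpha,\rho)\quad(j\in\Z),\qquad\sum_{\alpha,\rho}C(\alpha,\rho)\,\alpha^{-1}W(\alpha(y-\rho))=0.
\end{equation}

Expand the tame functions $C(\alpha,\rho)$ in a basis of their span over $\CC$, and apply Lemma \ref{tree} to each component. It shows that
\begin{equation}\label{lampart}
\sum_{\alpha,\rho}C(\alpha,\rho)\left\{\F_{k,N}(-\alpha(t-\rho))-\F_{k,N}(\alpha(t-\rho))\right\}
\end{equation}
is a tame combination of the left sides of \eqref{per} and \eqref{hec}. After we subtract it, all the $C_j(\alpha,\rho)$ vanish.

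If $N=1$, nothing is left of the family. Let $N>1$. For fixed $(\alpha,\rho)$, the equations $C_j=0$ with $j$ even are \eqref{orbit} with $z=\log u_0$. Those with $j$ odd are \eqref{orbit} with $z=\log u_1$. As in Case 1, each of these two sets of terms is either absent, or else $k\in\Z$ and it is a tame multiple of the left side of \eqref{inveq}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The condition is sufficient by Theorem \ref{inv}. It says that $N\in\Q$ and $k-1\in\Z+N\Z$, so it holds for $(k,N)$ if and only if it holds for the dual pair.

Suppose that it fails. Then $\F_{k,N}$ occurs in no inversion formula. If $N\notin\N$, it does not occur in \eqref{per} or \eqref{hec} either, and Theorem \ref{main} gives the result. If $N\in\N$, the family of $\F_{k,N}(x)$ equals \eqref{lampart} with $t=\pm x$. When all arguments are monomials, only $\rho=0$ occurs. Then \eqref{const} and Lemma \ref{indep} give $C(\alpha,0)=0$ for all $\alpha$, so the family is empty.
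\end{proof}

\begin{proof}[Proof of Corollary \ref{nothree}]
A group of terms in Case 1 has $p+q\ge5$ members. Of these, $p\geq3$ have the same parameters and have arguments that differ by roots of unity. So we need only consider a family in Case 2.

Take a pair $(\alpha,\rho)$ for which a term occurs. If $a^*(-u_j^{-1/N})\ne0$ for some $j$, then $C_j=C_{j+2}$ shows that the same holds for $j+2$. The two arguments have quotient $e^{2\pi i/N}\ne1$. Otherwise $C_0=C_1$ gives $a(-w)=-a(w)\ne0$. This proves (i).

If some $C(\alpha,\rho)$ is non-zero, then by \eqref{const} at least two are. Each of them requires a term with base $w$ and a term with base $-w$, so $J\ge4$. If all $C(\alpha,\rho)$ vanish, the family is a disjoint union of multiples of inversion formulas, each with $N+1\ge3$ terms. This proves (ii).
\end{proof}

\section{Concluding Remarks}

(1) Theorem \ref{main} separates the classical functions from all the others, but it does not describe the equations among them. These include \eqref{three}, its analogues in \cite{vz}, and the Hecke equations of \cite{rz}.

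(2) By \eqref{lambert}, a linear transformation formula for the series $\sum_nn^{-k}/(e^{n^Nx}-1)$, with tame coefficients and admissible arguments, is a functional equation in our sense. The same is true of formulas that mix such series with the $\F_{k,N}$, as several in \cite{dgk} do. For non-classical parameters in the range \eqref{def}, they are therefore all consequences of Theorems \ref{inv} and \ref{hecke}.

(3) We have considered only linear relations. Does every polynomial relation among the non-classical functions $\F_{k_j,N_j}(\phi_j(x))$, with tame coefficients, follow from the linear ones? Our argument uses only exact coincidences between singularities, and this question seems to require control of near coincidences as well.

\begin{thebibliography}{99}

\bibitem{bc} S.~Bettin and J.~B.~Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

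\bibitem{bp} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{dgk} A.~Dixit, R.~Gupta and R.~Kumar, \emph{Extended higher Herglotz functions I. Functional equations}, arXiv:2107.02607.

\bibitem{dss} A.~Dixit, S.~Sathyanarayana and N.~Guru Sharan, \emph{On a function of Ramanujan twisted by a logarithm}, arXiv:2502.02419.

\bibitem{gk} R.~Gupta and R.~Kumar, \emph{Extended higher Herglotz function II}, arXiv:2204.05019.

\bibitem{herglotz} G.~Herglotz, \emph{\"Uber die Kroneckersche Grenzformel f\"ur reelle, quadratische K\"orper I}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{75} (1923), 3--14.

\bibitem{jarnik} V.~Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{kh} A.~Khovanskii, \emph{Topological Galois Theory}, Springer, Heidelberg, 2014.

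\bibitem{lang} S.~Lang, \emph{Introduction to Transcendental Numbers}, Addison-Wesley, Reading, 1966.

\bibitem{lz} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem{pila} J.~Pila, \emph{Geometric postulation of a smooth function and the number of rational points}, Duke Math. J. \textbf{63} (1991), 449--463.

\bibitem{rz} D.~Radchenko and D.~Zagier, \emph{Arithmetic properties of the Herglotz function}, arXiv:2012.15805.

\bibitem{serre} J.-P.~Serre, \emph{Topics in Galois Theory}, 2nd ed., A K Peters, Wellesley, 2008.

\bibitem{titch} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.

\bibitem{vz} M.~Vlasenko and D.~Zagier, \emph{Higher Kronecker ``limit'' formulas for real quadratic fields}, J. Reine Angew. Math. \textbf{679} (2013), 23--64.

\bibitem{zagier} D.~Zagier, \emph{A Kronecker limit formula for real quadratic fields}, Math. Ann. \textbf{213} (1975), 153--184.

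\end{thebibliography}

\end{document}
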